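# Slow radiationless solitons in a saturable discrete nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exactly localized travelling waves (*embedded solitons*, ESs) of the discrete nonlinear Schrödinger equation with saturable nonlinearity are studied at strong coupling. Such waves have been found at velocities high enough for only one lattice phonon to be resonant, and the onset of further resonances has been regarded as a minimum speed. We prove that ESs exist below this speed, in the window where three phonons are resonant and all three radiation amplitudes must vanish together. Their rescaled velocities and frequencies are dense in that window. Each carries a triple of integers, and the number of triples realized at couplings up to $\mathcal E$ is asymptotic to an explicit multiple of $\mathcal E/\ln^2\mathcal E$. The proof rests on a formula for the exponentially small radiation amplitudes, with error bounds, which holds for any number of simple resonances.

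## 1. Introduction

A pulse moving through a lattice resonates with linear waves, and it can travel permanently only if it excites none of them. A slower pulse has more resonances. It is therefore natural to ask whether a nonintegrable lattice can carry a soliton that is resonant with several phonons at once.

We consider the discrete nonlinear Schrödinger equation (DNLSE) that models photorefractive waveguide arrays,

$$i\dot u_n=-\varepsilon(u_{n+1}-2u_n+u_{n-1})-\Lambda u_n+\frac{u_n}{1+|u_n|^2}.\tag{1}$$

Travelling waves $u_n=\psi(z)$, $z=n-ct$, satisfy

$$ic\psi'+(2\varepsilon-\Lambda)\psi-\varepsilon[\psi(z+1)+\psi(z-1)]+\frac{\psi}{1+|\psi|^2}=0,\tag{2}$$

and the resonant wavenumbers are the real roots $\lambda$ of

$$c\lambda+\Lambda-1=2\varepsilon(1-\cos\lambda).\tag{3}$$

Melvin *et al.* [1] computed ESs of Eq. (2) where Eq. (3) has one root. Their branches ended at the edge of the multi-resonance region, and they concluded that the speed must be large enough to avoid that region. Oxtoby and Barashenkov [2] found sliding velocities by formal exponential asymptotics, evaluating only the first radiation amplitude. Syafwan, Susanto, Cox and Malomed [3] approximated the soliton variationally and applied the orthogonality criterion of Ref. [4]. The resulting function had no zeros, and they conjectured that it would locate the ESs after a shift by an unknown constant.

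Alfimov, Medvedeva and Pelinovsky [5] explained sequences of ESs by interference between complex singularities of the continuum profile. For the saturable nonlinearity, Alfimov *et al.* [6] proved that the nearest singularities form a logarithmic quadruplet. They also derived formally the zeros of the first radiation amplitude for standing waves. Baldomá, Guardia and Pelinovsky [7] justified the mechanism for a fourth-order differential equation with one resonance. None of these works cancels several radiation amplitudes of a moving soliton.

In this paper we prove that Eq. (1) has infinitely many exponentially localized single-pulse solitons with

$$0.2567\ldots<c/\varepsilon<0.4344\ldots,$$

for which Eq. (3) has three roots. We locate them by the rule (33) and count them by the formula (37). The main difficulty is that, at leading order, the three amplitudes depend on only two combinations of $(\varepsilon,c,\Lambda)$. The third degree of freedom appears at relative order $1/\ln^2\varepsilon$, so each exponentially small amplitude must be controlled beyond that order.

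Section 2 derives the radiation amplitudes. Section 3 proves that they vanish simultaneously and counts the resulting solitons. Section 4 summarizes the results and their limits.

## 2. Radiation amplitudes at strong coupling

### 2.1. Scaling and resonant wavenumbers

For $0<c<2\varepsilon$, define $k\in(0,\pi/2)$ and new parameters by

$$c=2\varepsilon\sin k,\qquad v=\tan k,\qquad h=(\varepsilon\cos k)^{-1/2},\qquad \nu=\Lambda+ck-2\varepsilon(1-\cos k).\tag{4}$$

We take $0<\nu<1$ and put $a=\sqrt{1-\nu}$. The substitution $\psi=e^{ikz}u(x)$, $x=hz$, turns Eq. (2) into

$$\left[h^{-2}m(-ih\partial_x)+a^2\right]u=N(u)\equiv\frac{|u|^2u}{1+|u|^2},\tag{5}$$

$$m(\kappa)=2(1-\cos\kappa)-2v(\kappa-\sin\kappa).\tag{6}$$

The function $m$ is positive for $\kappa<0$ and has a double zero at the origin. For $\kappa>0$ it has negative minima at $2\pi n$, and maxima of height $4-2v[(2n+1)\pi-2k]$ at $(2n+1)\pi-2k$.

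Let $1/v_n$ be the $n$th positive root of $\tan x=x$, so that $1/v_1=4.493\ldots$ and $1/v_2=7.725\ldots$, and put $v_0=\infty$. Then for $v_{n+1}<v<v_n$ there are exactly $2n+1$ positive zeros $\kappa_1<\kappa_2<\cdots$, all simple. The window quoted in the Introduction is $v_2<v<v_1$.

Throughout, $v$ lies in a compact interval $I\subset(v_{n+1},v_n)$, $\nu$ lies in a compact interval $J\subset(0,1)$, and $h$ is small. Constants $C$ are uniform on $I\times J$. The real zeros $\xi_j$ of the symbol in Eq. (5) satisfy $h\xi_j=\kappa_j+O(h^2)$, and the roots of Eq. (3) are $k+h\xi_j$. We write

$$L=\ln(1/h),\qquad L_t=1+|\ln t|,\qquad \hat f(\xi)=\int f(x)e^{-i\xi x}dx.$$

### 2.2. The soliton's core

At $h=0$, Eq. (5) has an even positive soliton $U$, with $U'^2=\ln(1+U^2)-\nu U^2$. Its singularities were found in Ref. [6]. We give a short derivation in the form needed below.

Put $\zeta=\ln U^2$ and $g(\zeta)=\int_0^1(1+te^\zeta)^{-1}dt$. For $x<0$,

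$$x(\zeta)=\frac12\int_{\zeta_0}^{\zeta}(g-\nu)^{-1/2}d\zeta,\qquad g(\zeta_0)=\nu.\tag{7}$$

In the strip $0<\operatorname{Im}\zeta<\pi$ we have $\operatorname{Im}g<0$, so $dx/d\zeta$ lies in the open first quadrant. Integration along segments shows that the map (7) is injective on the closed strip. Its derivative tends to $1/(2a)$ at the left end and to $i/(2\sqrt\nu)$ at the right end.

The lower edge is mapped onto the negative real and positive imaginary half-axes. The left half of the upper edge is mapped onto a horizontal ray ending at $x(i\pi)\equiv-\alpha+i\beta$. Along the right half, both $\operatorname{Re}x$ and $\operatorname{Im}x$ increase, and $\operatorname{Re}x\to-\pi/(2\sqrt\nu)$. Hence

$$\beta=\frac{\pi}{2a},\qquad \alpha(\nu)=\frac{\pi}{2\sqrt\nu}+\frac12\int_1^\infty\operatorname{Re}\left(-\nu-\frac{\ln(t-1)+i\pi}{t}\right)^{-1/2}\frac{dt}{t}.\tag{8}$$

In particular, $\alpha$ is real-analytic and exceeds $\pi/(2\sqrt\nu)$.

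The image contains the half-strip $\operatorname{Re}x<0$, $0<\operatorname{Im}x<\beta$. By reflection, $U$ is analytic for $|\operatorname{Im}x|<\beta$ and continuous up to the boundary. The function $\rho\equiv1+U^2$ vanishes there only at $\pm\alpha\pm i\beta$. Near $x_*=-\alpha-i\beta$, where $U=-i$, Eq. (7) gives

$$\rho'=-2(-\ln\rho-\nu)^{1/2}(1+O(\rho)),\qquad -2(x-x_*)=\rho\,(1+O(\rho))\int_0^1\frac{dt}{(-\ln(t\rho)-\nu)^{1/2}}.\tag{9}$$

Let $d(x)$ be the smaller of 1 and the distance to the four singular points. Then, throughout the strip,

$$|\rho|\asymp dL_d^{1/2},\qquad |U|\le Ce^{-a|\operatorname{Re}x|},\qquad |U'|\le CL_d^{1/2}|U|.\tag{10}$$

### 2.3. An exact condition for embedded solitons

A Green's function of the operator in Eq. (5) is

$$\frac{h}{2\pi}\int\frac{e^{i\kappa x/h}\,d\kappa}{m(\kappa)+h^2a^2}\equiv G(x)+K(x),\qquad G(x)=\frac{e^{-a|x|}}{2a},\tag{11}$$

where the contour follows the real axis and passes just below the real poles. Fix $\gamma>0$ such that $m$ has only real zeros in $|\operatorname{Im}\kappa|\le\gamma$. Moving the contour to $\operatorname{Im}\kappa=\gamma\operatorname{sign}x$ gives

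$$K(x)=h\left[K_s(x)+K_l(x/h)+iH(x)\sum_j\frac{e^{i\xi_jx}}{m'(h\xi_j)}\right],\tag{12}$$

where $H$ is the Heaviside function.

The term $K_s$ comes from the pole $iha-vh^2a^2/6+O(h^3)$ and its conjugate. For $x>0$ this pole contributes

$$G(x)\left[1+\tfrac{i}{3}vha+O(h^2)\right]\exp\left[-\tfrac{i}{6}vha^2x+O(h^2x)\right],$$

in which the first-order corrections are imaginary.

The term $K_l$ is the integral along the shifted line. It becomes absolutely convergent after adding $e^{i\kappa z}/(2v\kappa)$, whose integral is zero. Thus

$$|K_s|\le Ce^{-a|x|/2},\qquad |\operatorname{Re}K_s|\le Che^{-a|x|/2},\qquad |K_l(z)|\le Ce^{-\gamma|z|}.\tag{13}$$

Both kernels have even real parts and odd imaginary parts. Moreover,

$$\begin{aligned}\operatorname{Re}K(x)&=hK_0(x/h)+O\big(h^2(1+\max(x,0))\big),\\ K_0(z)&=\operatorname{Re}K_l(z)\big|_{h=0}-H(z)\sum_j\frac{\sin\kappa_jz}{m'(\kappa_j)}.\end{aligned}\tag{14}$$

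The function $K_0$ depends only on $v$. Both $K_0$ and its primitive $K_1(z)=\int_{-\infty}^zK_0$ are bounded, and both decay exponentially as $z\to-\infty$.

As is usual for waves with oscillating tails [8], we separate the resonant part. With $S(x)=\pi^{-1/2}\int_{-\infty}^xe^{-t^2}dt$, define

$$\mathcal Kf=K*f-ihS(x)\sum_j\frac{\hat f(\xi_j)e^{i\xi_jx}}{m'(h\xi_j)}.\tag{15}$$

This replaces $H(t)$ by $H(t)-S(x)$ in $\int K(t)f(x-t)dt$. For $u\in L^2$, Eq. (5) is equivalent to

$$u=G*N(u)+\mathcal KN(u),\tag{16}$$

$$\widehat{N(u)}(\xi_j)=0\quad\text{for every }j.\tag{17}$$

Indeed, these relations give $u=(G+K)*N(u)$, which solves Eq. (5). Conversely, a solution has $N(u)\in L^1$, and $\hat u\in L^2$ forces (17). The difference $u-(G+K)*N(u)$ is then a combination of the waves $e^{i\xi_jx}$. It vanishes because $u\in L^2$ and the convolution tends to zero at $-\infty$.

We call an ES *fundamental* if, after a translation and a phase rotation, $\|u-U\|_{L^2}<\sigma_0$. Here $\sigma_0$ is a small constant depending only on $I$ and $J$. Minimizing this distance makes $u-U$ orthogonal to $U'$ and $iU$ in the real inner product.

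Equation (16) has at most one solution with this closeness and orthogonality. To see this, let $y$ be the difference of two such solutions, which is bounded and continuous. The real derivative of $N$ satisfies $|DN(u)-DN(U)|\le C(|u|+|U|)|u-U|$, and $\|\mathcal Kf\|_\infty\le Ch\|f\|_{L^1}$. Therefore

$$\|y-G*(DN(U)y)\|_\infty\le C(\sigma_0+h)\|y\|_\infty.$$

The operator on the left is a compact perturbation of the identity, with null space spanned by $U'$ and $iU$. It is bounded below on functions orthogonal to these, so $y=0$.

### 2.4. Solution in the complex strip

We seek $u=U+p+iq$, with $p$ even and $q$ odd. Write $\mathcal K=\mathcal K_1+i\mathcal K_2$, where both operators are real on the real axis. Then $\mathcal K_1$ preserves parity and $\mathcal K_2$ reverses it. Put

$$\tilde\rho=1+(U+p)^2+q^2,\quad N_+=(U+p)(1-1/\tilde\rho),\quad N_-=q(1-1/\tilde\rho),\quad N_0=U^3/\rho.$$

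Equation (16) becomes

$$\begin{aligned}p&=G*(N_+-N_0)+\mathcal K_1N_+-\mathcal K_2N_-,\\ q&=G*N_-+\mathcal K_2N_++\mathcal K_1N_-.\end{aligned}\tag{18}$$

We solve this system for functions analytic in the strip $\Sigma=\{|\operatorname{Im}x|\le\beta-h\}$, taking convolutions along horizontal lines. Let

$$\tau=\beta-|\operatorname{Im}x|,\quad w=e^{a|\operatorname{Re}x|/4},\quad \|p\|=\sup_\Sigma w\tau^{1/4}|p|,\quad \|f\|_*=\sup_\Sigma w^2d^2\tau^{1/4}|f|.$$

Write $N_+=N_0+V_+p+R_+$ and $N_-=V_-q+R_-$, with $V_+=U^2(3+U^2)/\rho^2$ and $V_-=U^2/\rho$. By (10),

$$w^2(|N_0|+|V_-|)\le\frac{C}{dL_d^{1/2}},\qquad w^2|N_0'|\le\frac{C}{d^2L_d^{1/2}},\qquad w^2|V_\pm|\le\frac{C}{d^2L_d}.\tag{19}$$

*Bounds for $\mathcal K$.* We have $|H(t)-S(x)|\le Cw(x-t)/w(x)$. Together with (13), this gives $w|\mathcal K_if|\le Ch\int w|f|$, the integral being along the horizontal line through $x$. Since $\tau\ge h$, it follows that

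$$\|\mathcal K_if\|\le C\|f\|_*,\qquad \|\mathcal K_iV_+p\|\le\frac CL\|p\|,\qquad \|\mathcal K_iV_-q\|\le ChL\|q\|,\qquad \|\mathcal K_2N_0\|\le Ch.\tag{20}$$

The term $\mathcal K_1N_0$ is smaller. By (13), the nonresonant part of its kernel has weighted $L^1$ norm $O(h^2)$. In the resonant part, one integration by parts gains a factor $1/\xi_j=O(h)$. Thus

$$w|\mathcal K_1N_0|\le Ch^2\left(\sup w|N_0|+\int w|N_0'|\right)\le\frac{Ch^2}{\tau L_\tau^{1/2}},$$

with the supremum and integral taken on the same line. Hence $\|\mathcal K_1N_0\|\le Ch^{5/4}L^{-1/2}$.

*Bounds for $G$.* The function $P=G*f$ satisfies $P''=a^2P-f$. For $x=x_0-it_0$ with $x_0$ real and $t_0\ge0$, Taylor's formula gives

$$P(x)=P(x_0)-it_0P'(x_0)+\int_0^{t_0}t\,(f-a^2P)(x+it)\,dt.\tag{21}$$

The upper half of the strip is treated in the same way. Gronwall's inequality then yields $\|G*f\|\le C\|f\|_*$.

Next consider $p-G*(V_\pm p)=f$, on even functions for $V_+$ and on odd functions for $V_-$. On the real axis it has a unique solution, by the Fredholm alternative, because the null vectors $U'$ and $U$ have the opposite parities. The linear differential equation for $p-f$ continues this solution to $\Sigma$. On each vertical segment, parametrized by $\tau$, Eqs. (19) and (21) give

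$$w|p|(\tau)\le C\|f\|\tau^{-1/4}+C\int_\tau^\beta\frac{w|p|(t)}{tL_t}\,dt.$$

The Gronwall factor between $t$ and $\tau$ is at most $C(t/\tau)^{1/8}$, since $L_t\to\infty$ as $t\to0$. Therefore $\|p\|\le C\|f\|$, uniformly in $h$.

*The fixed point.* Let $B_M$ be the complex ball $\|p\|\le Mh^{5/4}L^{-1/2}$, $\|q\|\le Mh$. On it, $|\tilde\rho/\rho-1|\le C_M/L$, and so

$$|R_+|\le C\left(\frac{|p|^2}{|\rho|^3}+\frac{|q|^2}{|\rho|^2}\right),\qquad |R_-|\le C\,\frac{|q||\tilde\rho-\rho|}{|\rho|^2}.$$

These imply $\|R_+\|_*\le C_Mh^{5/4}L^{-5/2}$ and $\|R_-\|_*\le C_Mh^2$.

Move $G*(V_+p)$ and $G*(V_-q)$ to the left in (18) and invert. The resulting holomorphic map sends $B_M$ into $B_{C_0+C_M/L}$, where $C_0$ is independent of $M$. For $M=8C_0$ and small $h$, Cauchy's estimate makes it a contraction of $B_{M/2}$. It preserves reality on the real axis. We obtain a solution of Eq. (16) with

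$$\|p\|+\|N_+-N_0\|_*\le Ch^{5/4}L^{-1/2},\qquad \|q\|\le Ch.\tag{22}$$

This solution is continuous in $(v,h,\nu)$. Indeed, (22) gives compactness along any convergent sequence of parameters, and the uniqueness in Section 2.3 identifies the limit.

### 2.5. Expansion near a singular point

Following the idea of Kruskal and Segur [9], we magnify a neighbourhood of $x_*$. The logarithm in (9) provides a small parameter there, so the local problem can be solved by iteration. Define $\ell\sim L$ and $\delta=1/\ell$ by

$$\ell+\tfrac12\ln\ell=\ln\frac1{2h}-\nu+\frac{i\pi}2.\tag{23}$$

The normalized radiation amplitudes are

$$E_j=-\frac{|\ell|^{1/2}}{2\pi}\,e^{\beta\xi_j}\,\widehat{N(u)}(\xi_j).\tag{24}$$

They are real by symmetry and continuous in the parameters. By Section 2.3, a fundamental ES exists exactly when all of them vanish.

On the quarter $\Omega=\{x\in\Sigma:\operatorname{Re}x\le0,\ \operatorname{Im}x\le0\}$, set

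$$x=x_*+ihZ,\qquad U+i=h\sqrt\ell\,W,\qquad p=h\sqrt\ell\,\phi,$$

$$F=-2h\sqrt\ell\,(N_+-N_0),\qquad Y=-2h\sqrt\ell\,\frac{dN_0}{dZ}.$$

Let $X=\operatorname{Re}Z=\tau/h$. We extend $F$ and $Y$ by zero to the rest of the half-plane $X\ge1$, where $|Z|\ge1/(Ch)$. Equations (19) and (22) give

$$|\phi|\le CL^{-1}X^{-1/4},\qquad |F|\le C|Z|^{-2}X^{-1/4},\qquad |Y|\le CL^{1/2}|Z|^{-2}.\tag{25}$$

Below, $s\in(0,1/4)$ is an exponent that may be decreased finitely many times, and

$$\omega=|Z|^{-3/2}X^{-1/2-s},\qquad \eta_n=L^{-n}+L^{-1}\max_j|E_j|.$$

For $|Z|\le e^{\sqrt L}$ we have $|W|\asymp|Z|$. Up to relative errors $O(h^{1/2})$, Eq. (9) reads

$$\frac{dW}{dZ}=(1-\delta\ln W)^{1/2},\qquad \frac ZW=\int_0^1\big(1-\delta\ln(tW)\big)^{-1/2}dt.$$

Taylor expansion gives $Z/W=1+\frac\delta2(\ln Z-1)+\cdots$. The coefficient of $\delta^2$ is a fixed polynomial in $\ln Z$, and the remainder is $O(L^{-3}(1+\ln|Z|)^3)$.

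Since $N_0=U-\frac12(U-i)^{-1}-\frac12(U+i)^{-1}$, in this region $Y=d(1/W)/dZ$ and $F=(W+\phi)^{-1}-W^{-1}$, up to errors $O(h^{1/2}|Z|^{-2})$. These errors include the contribution of $q^2$. Therefore

$$Y=-Z^{-2}\left[1+\delta\left(\tfrac12\ln Z-1\right)+\delta^2\Pi(\ln Z)\right]+O(L^{-3}|Z|^{-3/2}),\tag{26}$$

$$F=-\frac{\phi}{Z^2}\left[1+\delta(\ln Z-1)\right]+\frac{\phi^2}{Z^3}+O(L^{-3}\omega),\tag{27}$$

where $\Pi$ is a fixed polynomial. For $|Z|>e^{\sqrt L}$, the bounds (25) show that every term is absorbed by the stated remainder. Thus (26) holds in the whole half-plane, and (27) holds throughout $\Omega$.

To rewrite the equation for $p$, define

$$\mathcal AF=\int_0^\infty tF(Z+t)\,dt+\int_{\mathbb R}K_0(z)F(Z+iz)\,dz,\qquad \mathcal BY=-i\int_{\mathbb R}K_1(z)Y(Z+iz)\,dz.$$

The operator $\mathcal A$ maps $O(\omega)$ to $O(X^{-s})$, and $\mathcal B$ maps $O(|Z|^{-3/2})$ to $O(X^{-1/2})$. The terms in the first equation of (18) are treated as follows.

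* By (21) and (22), $G*(N_+-N_0)$ equals $\int_0^{t_0}t(N_+-N_0)(x+it)dt+O(h^{5/4})$.
* In $(\operatorname{Re}K)*N_+$, replacing the kernel according to (14) costs $O(h^2L)$. We then integrate the $N_0$ part by parts. Points with positive real part contribute $O(h^2)$, because $K_0$ and $K_1$ decay exponentially for $z<0$.
* The term $(\operatorname{Im}K)*N_-$ is $O(h^{7/4}L)$.
* The term containing $S$ in (15) is $O(hL^{-1/2}e^{-\kappa_1X/2}\max_j|E_j|)$.

Dividing by $h\sqrt\ell$ and using $X\le\beta/h$, we obtain on $\Omega$

$$\phi=-\frac\delta2(\mathcal AF+\mathcal BY)+O(\eta_3X^{-s}).\tag{28}$$

We now substitute (27) and (28) into each other. The first bound in (25) gives $F=O(L^{-1}\omega)$. Hence $\phi=\delta\phi_1+O(\eta_2X^{-s})$ and $F=\delta F_1+O(\eta_2\omega)$, where

$$\phi_1=\tfrac12\mathcal BZ^{-2},\qquad F_1=-\phi_1/Z^2.$$

A second substitution gives $\phi=\delta\phi_1+\delta^2\phi_2+O(\eta_3X^{-s})$ and

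$$F=\delta F_1+\delta^2F_2+O(\eta_3\omega),\tag{29}$$

where

$$\phi_2=-\tfrac12\mathcal AF_1+\tfrac12\mathcal B\left[Z^{-2}\left(\tfrac12\ln Z-1\right)\right],\qquad F_2=\frac{\phi_1^2}{Z^3}-\frac{\phi_2+(\ln Z-1)\phi_1}{Z^2}.$$

After decreasing $s$, the expansions of $F$ also hold outside $\Omega$, since $|Z|\ge1/(Ch)$ there. The functions $F_1$ and $F_2$ are $O(\omega)$ and **do not depend on $h$ or $\nu$**. They are continuous in $v$ by dominated convergence.

### 2.6. Location of the embedded solitons

Shift the Fourier integral in (24) to $\operatorname{Im}x=-\beta+h$ and integrate its $N_0$ part by parts. The left and right halves of this line give conjugate contributions. The contribution of $N_-$ to $E_j$ is $O(h^{1/2})$. Hence

$$E_j=\operatorname{Re}\left[e^{i\alpha\xi_j-\frac i2\arg\ell}\,\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{h\xi_jZ}\left(F-\frac{Y}{h\xi_j}\right)dZ\right]+O(h^{1/2}).$$

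Put $T=\alpha/h$. Replacing $h\xi_j$ by $\kappa_j$ costs $O(h)$, so (26) and (29) yield

$$E_j=\operatorname{Re}\left[e^{iT\kappa_j-\frac i2\arg\ell}\left(1+c_j\delta+\tilde c_j\delta^2\right)\right]+O(\eta_3).\tag{30}$$

Here $c_j$ and $\tilde c_j$ are continuous functions of $v$ alone.

Only $\operatorname{Im}c_j$ is needed explicitly. Functions that are real for real $Z$ have real inverse Laplace transforms, so only $F_1$ can contribute to it. Integration by parts gives $\phi_1=-\frac12\int K_0(z)(Z+iz)^{-1}dz$, to which the even part of $K_0$ contributes a function real for real $Z$. The odd part of $K_0$ is $-\frac12\sum_l\sin(\kappa_lz)/m'(\kappa_l)$, and

$$\int_{\mathbb R}\frac{\sin\kappa z}{Z+iz}\,dz=-i\pi e^{-\kappa Z}.$$

The odd part therefore adds $\frac{i\pi}4\sum_le^{-\kappa_lZ}Z^{-2}/m'(\kappa_l)$ to $F_1$. It follows that

$$\operatorname{Im}c_j=\frac\pi4\sum_{l<j}\frac{\kappa_j-\kappa_l}{m'(\kappa_l)}.$$

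Let $r\sim L$ be the real root of $r+\frac12\ln r=\ln(1/2h)-\nu$. By (23), $\ell=r+\frac{i\pi}2(1-\frac1{2r})+O(r^{-2})$. The bracket in (30) thus has modulus $1+O(1/L)$ and argument $\Theta_j+O(L^{-3})$, where

$$\Theta_j=T\kappa_j(v)+\frac{b_j(v)}r+\frac{e_j(v)}{r^2},\qquad b_j=\frac\pi4\left(-1+\sum_{l<j}\frac{\kappa_j-\kappa_l}{m'(\kappa_l)}\right),\tag{31}$$

and the functions $e_j$ are continuous. Absorbing the term $L^{-1}\max|E_j|$ in (30), we arrive at

$$E_j=\cos\Theta_j+O\left(L^{-3}+L^{-1}\max_l|\cos\Theta_l|\right).\tag{32}$$

Thus, *for any number of simple resonances, every fundamental ES at strong coupling carries integers $n_j$ such that*

$$\alpha(\nu)\,\kappa_j(v)\sqrt{\varepsilon\cos k}+\frac{b_j(v)}r=\pi\left(n_j+\tfrac12\right)+O\left(\frac1{\ln^2\varepsilon}\right)\quad\text{for all }j.\tag{33}$$

With one resonance, (32) and the intermediate value theorem give an ES for every large $n_1$, as anticipated in Refs. [1, 6].

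The calculation also explains the difficulty met in Ref. [3]. By Eq. (3), the criterion obtained there from a sech profile of amplitude $A$ reduces to $-1+(1+A^2)^{-1/2}\cos(\cdots)=0$, which has no solutions. The constant $-1$ comes from the pole of the sech function. The true core has no such pole, since it is bounded in its strip.

## 3. Slow solitons with three resonances

### 3.1. Independence of the three phases

Now let $v_2<v<v_1$. Write $\boldsymbol\kappa=(\kappa_1,\kappa_2,\kappa_3)$ and $\mathbf b=(b_1,b_2,b_3)$, and define

$$D(v)=\det(\boldsymbol\kappa',\boldsymbol\kappa,\mathbf b),\qquad \kappa_j'=\frac{d\kappa_j}{dv}=\frac{2(\kappa_j-\sin\kappa_j)}{m'(\kappa_j)}.\tag{34}$$

These functions are analytic on $0<v<v_1$, and $\kappa_1'<0<\kappa_2'$.

To show that $D\not\equiv0$, let $v\uparrow v_1=\tan k_1$. The roots $\kappa_2$ and $\kappa_3$ merge at $3\pi-2k_1=2\cot k_1$, where $m''=-2$. Consequently

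$$\boldsymbol\kappa'/\kappa_2'\to(0,1,-1),\qquad (\kappa_3-\kappa_2)/m'(\kappa_2)\to1.$$

Substitution in (6) shows that the first root tends to $3\pi/2-k_1=\cot k_1$, where $m'=-2(1+\sin k_1)/\cos k_1$. With $\mu=(1-\sin k_1)/(2\sin k_1)$, we get

$$\boldsymbol\kappa\to(1,2,2)\cot k_1,\qquad \mathbf b\to-\frac\pi4(1,\,1+\mu,\,\mu).$$

Therefore

$$\frac{D}{\kappa_2'}\to\frac\pi4\cot k_1\left(\frac1{\sin k_1}-4\right)>0,\tag{35}$$

because $1/\sin k_1>1/v_1>4$. The zeros of $D$ are thus isolated.

The functions $\kappa_1,\kappa_2,\kappa_3$ are also linearly independent. A constant vector orthogonal to $\boldsymbol\kappa(v)$ on an interval is orthogonal to it on all of $(0,v_1)$. It is then orthogonal to $(0,1,-1)$ and $(1,2,2)$, by the limits above, and to $(1,1,2)$, since $\boldsymbol\kappa\to2\pi(1,1,2)$ as $v\to0$. These three vectors are independent.

Finally, in the variables $(v,T,\nu)$,

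$$r+\tfrac12\ln r=\ln(T/2)-\Phi(\nu),\qquad \Phi=\nu+\ln\alpha.$$

By (8), $\Phi$ is analytic and unbounded as $\nu\to0$. Hence the zeros of $\Phi'=1+\alpha'/\alpha$ are isolated too.

### 3.2. Simultaneous vanishing of the amplitudes

Fix a compact rectangle $I\times J\subset(v_2,v_1)\times(0,1)$ on which $D\Phi'\ne0$. We apply Section 2 on a slightly larger rectangle with the same property.

Fix a small $\theta>0$, let $\mathcal E\to\infty$, and put $R=\frac12\ln\mathcal E$. Consider the domain

$$\mathcal D=\{(v,T,\nu):\ (v,\nu)\in I\times J,\ \ \theta\mathcal E\le\varepsilon\le\mathcal E\},\qquad \varepsilon=\frac{T^2\sqrt{1+v^2}}{\alpha^2}.$$

On $\mathcal D$, both $r$ and $L$ are asymptotic to $R$. In (31), replace each $e_j$ by a smooth function within $\theta/4$ of it, and call the resulting map $\tilde\Theta$. Its Jacobian matrix has columns

$$\partial_v\tilde\Theta=T(\boldsymbol\kappa'+o(1)),\qquad \partial_T\tilde\Theta=\boldsymbol\kappa+o(1),\qquad \partial_\nu\tilde\Theta=R^{-2}(\Phi'\mathbf b+o(1)).\tag{36}$$

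The determinant is $(1+o(1))TR^{-2}D\Phi'$. The rows of the inverse matrix are $O(1/T)$, $O(1)$ and $O(R^2)$, with constants independent of $\theta$.

The map $\tilde\Theta$ is injective. If two points have the same image, their vectors $T\boldsymbol\kappa$ differ by $o(1)$. Since $(\kappa_2/\kappa_1)'>0$, their values of $v$ and $T$ differ by $o(1/T)$ and $o(1)$. The mean Jacobian matrix on the segment joining them then has the form (36), with $\Phi'$ replaced by its nonzero mean. This matrix is invertible, so the points coincide.

For $\mathbf n\in\mathbb Z^3$, let $Q_{\mathbf n}$ be the cube of half-side $\theta R^{-2}$ whose centre has coordinates $\pi(n_j+\frac12)$. Suppose that $Q_{\mathbf n}$ meets $\tilde\Theta(\mathcal D)$. The bounds on the inverse matrix allow every segment in the cube to be lifted from a point of intersection. Along the lift, $v$ and $T$ change by $o(1)$, and $\nu$ changes by $O(\theta)$. The whole cube therefore has a diffeomorphic preimage, which we call a *cell*.

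On a cell, $|\Theta_j-\tilde\Theta_j|\le\theta R^{-2}/3$. For large $\mathcal E$, Eq. (32) then gives

$$\left|(-1)^{n_j+1}E_j-\left[\tilde\Theta_j-\pi\left(n_j+\tfrac12\right)\right]\right|\le\tfrac12\theta R^{-2}.$$

Thus each $E_j$ has opposite signs on the $j$th pair of opposite faces of the cube. The Poincaré–Miranda theorem [10] states that continuous functions with this property have a common zero. Hence *every cell contains an exact fundamental ES*.

Conversely, (32) gives $\cos\Theta_j=O(L^{-3})$ at any fundamental ES in $\mathcal D$. Such an ES therefore lies in the cell labelled by its own integers $n_j$.

### 3.3. The number of slow solitons

It remains to show that cells exist and to count them. Let $\chi\ge0$ be the periodic function obtained by placing in each cube a rescaled copy of a fixed smooth bump, with unit integral. Its mean is $\pi^{-3}$, and the absolute sum of its Fourier coefficients is $O(\theta^{-3}R^6)$. Consider

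$$\mathcal I=\int_{\mathcal D}\chi(\tilde\Theta)\,|\det\nabla\tilde\Theta|=\frac{1+o(1)}{R^2}\int_{\mathcal D}\chi(\tilde\Theta)\,T\,|D\Phi'|\,dv\,dT\,d\nu.$$

A cell contained in $\mathcal D$ contributes exactly 1, and any other cell contributes at most 1.

For a Fourier mode $\mathbf l\in\mathbb Z^3\setminus\{0\}$, integration by parts in $T$ gives

$$\left|\int Te^{2i\mathbf l\cdot\tilde\Theta}\,dT\right|\le C\min\left(\mathcal E,\ \frac{|\mathbf l|\sqrt{\mathcal E}}{|\mathbf l\cdot\boldsymbol\kappa(v)|}\right).$$

We next bound the set where the denominator is small. By linear independence, analyticity and compactness, $I$ splits into boundedly many intervals, on each of which $\mathbf l\cdot\boldsymbol\kappa/|\mathbf l|$ or one of its derivatives of bounded order stays uniformly away from zero. If $|f^{(p)}|\ge c_0>0$ on an interval, with $p\ge1$, the standard sublevel estimate bounds the measure of $\{|f|<t\}$ by $Ct^{1/p}$. Hence there is $\sigma\in(0,1]$, independent of $\mathbf l$, such that

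$$\operatorname{meas}\{v\in I:\ |\mathbf l\cdot\boldsymbol\kappa|<t|\mathbf l|\}\le Ct^\sigma.$$

Taking $t=\mathcal E^{-1/4}$ shows that all nonzero modes together contribute $O(\theta^{-3}R^4\mathcal E^{1-\sigma/4})$ to $\mathcal I$. This is negligible compared with the contribution of the mean, which is

$$(1-\theta+o(1))\,\frac{\mathcal E}{2\pi^3R^2}\int_I\frac{|D|\,dv}{\sqrt{1+v^2}}\int_J\alpha^2|\Phi'|\,d\nu.$$

Now shrink, or enlarge, the ranges of $v$, $\nu$ and $\ln\varepsilon$ by margins $O(\theta)$ that exceed the size of a cell. The integral over the smaller domain bounds from below the number of cells contained in $\mathcal D$. The integral over the larger domain bounds from above the number that meet $\mathcal D$. The two bounds agree up to a factor $1+O(\theta)+o(1)$.

Applying the upper bound to the ranges $\theta^{j+1}\mathcal E\le\varepsilon\le\theta^j\mathcal E$, $j\ge1$, shows that smaller couplings add only $O(\theta)\mathcal E/\ln^2\mathcal E$ triples. Letting $\mathcal E\to\infty$ and then $\theta\to0$ proves the following statement.

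**Main result.** *Let $I\times J\subset(v_2,v_1)\times(0,1)$ be a compact rectangle with nonempty interior that avoids the isolated zeros of $D(v)$ and of $\alpha(\nu)+\alpha'(\nu)$. Fix a sufficiently large $\varepsilon_0$. Let $\mathcal N(\mathcal E)$ be the number of triples $(n_1,n_2,n_3)$ in (33) carried by fundamental ESs with $(v,\nu)\in I\times J$ and $\varepsilon_0\le\varepsilon\le\mathcal E$. Then, as $\mathcal E\to\infty$,*

$$\mathcal N(\mathcal E)\sim\frac{2\,\mathcal E}{\pi^3\ln^2\mathcal E}\int_I\frac{|D(v)|}{\sqrt{1+v^2}}\,dv\int_J\alpha\,|\alpha+\alpha'|\,d\nu.\tag{37}$$

*Each of these solitons is an exact solution of Eq. (1) and is resonant with exactly three phonons. After a translation and a phase rotation, it satisfies*

$$\left|\psi(z)-e^{ikz}U(hz)\right|\le Ch\,e^{-ah|z|/4}.$$

*In particular, every nonempty open subset of $(v_2,v_1)\times(0,1)$ contains the parameters $(v,\nu)$ of exponentially localized travelling solitons with arbitrarily large coupling.*

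## 4. Conclusion

The threshold $c/\varepsilon\approx0.434$, below which additional phonons become resonant, is not a minimum speed for radiationless motion in the saturable DNLSE. Exact single-pulse solitons occur at a dense set of velocity ratios down to $c/\varepsilon\approx0.257$. They are located by Eq. (33), which replaces the variational criterion by a proved one, and they are counted by Eq. (37). They lie in small disjoint cells of the three-dimensional parameter space, which is consistent with the failure of branch continuation reported in Ref. [1].

The argument gives no explicit value of $\varepsilon_0$. It does not show that a cell contains only one soliton, and it does not address stability. For five or more resonances, Eq. (33) remains necessary, but the conditions outnumber the parameters and existence is left open.
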